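\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\Qbar}{\overline{\Q}}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\rec}{rec}

\begin{document}

\title[The Galois representations of van Geemen-Top]
{A short proof of the automorphy of the Galois representations of van Geemen-Top}
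\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R39; Secondary 11F80, 11F70}
\keywords{Galois representations, Faltings-Serre method, local-global compatibility}

\begin{abstract}
Ito, Koshikawa and Mieda proved that a rank three motive found by van Geemen and Top corresponds to a non-selfdual cuspidal automorphic representation of $\GL_3(\A_\Q)$ of level $128$, with local-global compatibility at all primes. We give a simpler proof. The two $2$-adic representations are identified from their Frobenius polynomials at $3$ and $5$, by a trace identity which reduces the comparison to the group $(\Z/16\Z)^\times$. At the prime $2$, the conductor $2^7$ leaves no room for a monodromy operator. Neither Greni\'e's criterion nor any case of the weight-monodromy conjecture is needed.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the theorem of Ito-Koshikawa-Mieda \cite{IKM} on the non-selfdual Galois representations of van Geemen-Top \cite{vGT}. We prove the whole theorem, including the cases $p=2$ and $p=\ell$. Its two main steps, the comparison of two Galois representations and the comparison of their monodromy operators at $2$, are replaced by short elementary arguments.

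\subsection{The example of van Geemen-Top}

Write $i=\sqrt{-1}\in\C$ and $G_\Q=\Gal(\Qbar/\Q)$. For each prime $\ell$ fix an isomorphism $\iota_\ell\colon\Qbar_\ell\cong\C$, and use it to regard $i$ as an element of $\Qbar_\ell$. Frobenius elements $\Frob_p$ are geometric.

The geometric side of the example is a family of representations
\[ \rho_\ell\colon G_\Q\to\GL_3(\Q_\ell(i))\subset\GL_3(\Qbar_\ell) \]
cut out from the cohomology of a surface. (See Section \ref{ss:construction}.) The automorphic side lives on the group $\Gamma_0(128)$ of matrices in $\SL_3(\Z)$ whose $(2,1)$ and $(3,1)$ entries are divisible by $128$. For odd $p$, let $E_p$ be the Hecke operator given by $\mathrm{diag}(p,1,1)$. We take the following results from the computations of van Geemen-Top. (See \cite[Sections 2.5, 3.11]{vGT} and \cite[Sections 3.6, 4.5]{vGT2}.)

\begin{enumerate}
\item[(A)] There is a Hecke eigenclass $u\in H^3(\Gamma_0(128),\C)$ whose $E_p$-eigenvalues $a_p$ lie in $\Z[i]$, with $a_3=1+2i$ and $a_5=-1-4i$. Up to a scalar, $u$ is the only class with its eigenvalues.
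\item[(B)] Put $P_p(T)=T^3-a_pT^2+p\,\overline{a_p}\,T-p^3$. For $p=3$ and $p=5$, the characteristic polynomial of $\rho_2(\Frob_p)$ is $P_p$.
\end{enumerate}

The uniqueness in (A) has been recomputed by Yamamoto \cite[Section 2]{Yam}, who found that the $(1+2i)$-eigenspace of $E_3$ alone is a line.

The class $u$ comes from a unitary cuspidal automorphic representation $\pi'$ of $\GL_3(\A_\Q)$ with trivial central character. (See Proposition \ref{prop:pi}.) Put $\pi=\pi'\otimes\lvert\det\rvert^{-1}$. For odd $p$, the Satake parameters of $\pi_p$ are the roots of $P_p$.

\subsection{The main results}

For an $\ell$-adic representation $\rho$ of $G_\Q$, let $\WD_p(\rho)$ be the Weil-Deligne representation of its restriction to a decomposition group at $p$. When $p=\ell$ it is defined by Fontaine's functor; see \cite[Section 1]{TY}. Let $\rec_{\Q_p}$ be the local Langlands correspondence of \cite{HT}. We give the cyclotomic character the Hodge-Tate weight $-1$.

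\begin{thm}[{\cite[Theorem 1.2]{IKM}}]\label{thm:main}
For all primes $\ell$ and $p$, equal or not,
\[ \WD_p(\rho_\ell)^{\text{F-ss}}\cong\iota_\ell^{-1}\rec_{\Q_p}(\pi_p). \]
In addition:
\begin{enumerate}
\item For $p\ne\ell$, the representation $\rho_\ell$ is ramified at $p$ exactly when $p=2$.
\item At $\ell$, the representation $\rho_\ell$ is de Rham with Hodge-Tate weights $0,1,2$, each occurring once. It is crystalline at $\ell$ exactly when $\ell$ is odd.
\end{enumerate}
\end{thm}

The principal new ingredient is the criterion below. Let $c\in G_\Q$ be a complex conjugation. By a \emph{reflection} we mean an involution with eigenvalues $1,1,-1$.

\begin{thm}\label{thm:compare}
Let $\theta_1,\theta_2\colon G_\Q\to\GL_3(\Qbar_2)$ be continuous representations, unramified at all odd primes, whose traces lie in a finite totally ramified extension $E$ of $\Q_2$. Suppose that $\theta_1(c)$ and $\theta_2(c)$ are reflections. If $\theta_1$ and $\theta_2$ have the same characteristic polynomial at $\Frob_3$, and also at $\Frob_5$, then $\Tr\theta_1=\Tr\theta_2$.
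\end{thm}

\subsection{Cuspidality and the conductor}

Let $U_0(N)\subset\GL_3(\widehat\Z)$ be the adelic analogue of $\Gamma_0(N)$. We recall the dimension formula for old vectors \cite{JPSS}, \cite{Reeder}. Let $\Pi$ be an irreducible generic representation of $\GL_3(\Q_2)$ with trivial central character and conductor exponent $a$. Then the space of vectors fixed by the $2$-component of $U_0(2^m)$ has dimension
\begin{equation}\label{eq:old}
0\quad\text{if } m<a,\qquad\qquad \binom{m-a+2}{2}\quad\text{if } m\ge a.
\end{equation}
By Mackey's decomposition, the same formula holds if $\Pi$ is parabolically induced from irreducible generic representations, where $a$ is now the sum of their conductor exponents.

\begin{prop}\label{prop:pi}
The eigenvalues of $u$ belong to a cohomological cuspidal representation $\pi'$ with trivial central character. Its conductor is exactly $2^7$.
\end{prop}

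\begin{proof}
As in \cite{IKM}, we start from Franke's theorem \cite{Franke}. It provides cuspidal representations $\tau_j$ of $\GL_{n_j}(\A_\Q)$, with $\sum n_j=3$, whose normalized induction $\pi'$ has the central and infinitesimal characters of the trivial representation, and contains a $U_0(128)$-fixed vector with the eigenvalues of $u$. Thus $a_3/3$ is the sum of the Satake parameters of the $\tau_j$ at $3$.

Suppose some $n_j$ equals $1$. Then $\tau_j=\psi\lvert\cdot\rvert^s$, with $s$ real and $\psi$ a Dirichlet character of conductor $2^b$. The central characters of the other factors have product $\tau_j^{-1}$, so their conductor exponents add up to at least $b$. By \eqref{eq:old} we get $2b\le7$. Hence $b\le3$ and $\psi^2=1$. If all the $n_j$ equal $1$, this makes $a_3$ real. Otherwise $a_3/3=\psi(3)3^{-s}+x$, where $x$ comes from the $\GL_2$-factor. The twist of that factor by $\lvert\det\rvert^{s/2}$ is unitary with central character $\psi$, so $\overline x=\psi(3)x$. Then $a_3$ is real or has negative real part. Since $a_3=1+2i$, we conclude that $\pi'$ is cuspidal.

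The $U_0(128)$-invariants of the finite part of $\pi'$ therefore embed Hecke-equivariantly in $H^3(\Gamma_0(128),\C)$. They form a line by (A), so \eqref{eq:old} gives $a=7$.
\end{proof}

\subsection{Outline of the proof, and earlier work}

As in \cite{IKM}, the plan is to compare $\rho_2$ with the $2$-adic representation attached to $\pi$, to deduce the equality of traces on every Weil group, and then to treat the monodromy operators.

For the first step, \cite{IKM} descends the automorphic Galois representation to $\Q_2(i)$ and applies the criterion of Greni\'e \cite{Grenie}. That criterion uses the six primes $5,7,11,17,23,31$ and rests on the machine construction of a number field of degree $64$. Freitas and S\'anchez-Rodr\'iguez \cite{FS} have automated the computation, obtaining the same primes. We use Theorem \ref{thm:compare} instead. Its proof is done by hand and involves only traces, so no descent is required.

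Dividing a difference of traces by a maximal power of a uniformizer is the usual opening of the Faltings-Serre-Livn\'e method \cite{Livne}. The rank one identity that we apply to complex conjugation is the one behind Wiles' pseudo-representations \cite{Wiles}. Theorem \ref{thm:compare} may be seen as a three-dimensional relative of Chenevier's description of the odd deformations of the trivial two-dimensional representation modulo $2$ \cite[Theorem 5.1]{Chenevier}, and of the theorem of Nicolas-Serre \cite{NS} that $T_3$ and $T_5$ generate the level one Hecke algebra modulo $2$.

For the second step we follow \cite{IKM}. We use the Galois representations of Harris-Lan-Taylor-Thorne and Scholze, Varma's compatibility up to semisimplification, and Ochiai's $\ell$-independence theorem combined with an unramified twist. These general theorems and the $p$-adic comparison theorems remain the deep inputs.

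For the last step, \cite{IKM} uses the weight-monodromy theorem for surfaces, in both its $\ell$-adic and its $p$-adic form, together with the purity argument of Taylor-Yoshida \cite{TY}. We show instead that conductor $2^7$ forces both monodromy operators to vanish (Lemma \ref{lem:seven}). This is why we record the uniqueness in (A), a part of the original computation which \cite{IKM} does not invoke. A related parity argument for $\GL_2$ appears in Yamamoto's determination of $\pi_2$ \cite[Section 3]{Yam}. That determination relies on the results of \cite{IKM}, and we do not use it.

\subsection{Organization}

Section \ref{s:two} contains the proof of Theorem \ref{thm:compare}. Sections \ref{s:geom} and \ref{s:aut} collect what is needed on the geometric and on the automorphic side. Section \ref{s:proof} proves Theorem \ref{thm:main}.

\section{$2$-adic representations unramified outside $2$}\label{s:two}

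\subsection{The maximal pro-$2$ quotient}

Let $G$ be the Galois group of the maximal pro-$2$ extension of $\Q$ unramified at all odd primes. Let $\kappa\colon G\to\Z_2^\times$ be the inverse of the cyclotomic character, so that $\kappa(\Frob_p)=p$ and $\kappa(c)=-1$.

The quadratic fields unramified at all odd primes lie in $\Q(\zeta_8)$. Hence $\kappa$ identifies the Frattini quotient of $G$ with $(\Z/8\Z)^\times$. By the Burnside basis theorem,
\begin{equation}\label{eq:gen}
\text{any two of } c,\ \Frob_3,\ \Frob_5 \text{ generate } G \text{ topologically.}
\end{equation}

The next lemma is well known; compare \cite[Section 4]{Grenie}.

\begin{lem}\label{lem:residual}
Let $\theta\colon G_\Q\to\GL_3(\Qbar_2)$ be continuous and unramified at all odd primes, with traces in a finite totally ramified extension of $\Q_2$. Then the semisimplified reduction of $\theta$ is trivial, and $\theta$ factors through $G$.
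\end{lem}

\begin{proof}
First, no number field of degree $3$ or $7$ is unramified at all odd primes. Indeed, a prime above $2$ with ramification index $e$ occurs in the different with exponent at most $e-1+e\,v_2(e)$. For $e=1,\dots,7$ these bounds are $0,3,2,11,4,11,6$. So the absolute discriminant would be at most $2^3$ in degree $3$ and at most $2^{14}=4^7$ in degree $7$. But it is at least $23$ for every cubic field, and greater than $5^7$ for every septic field \cite{Odlyzko}.

The characteristic polynomials of the semisimplified reduction lie in $\F_2[T]$, so it can be realized on $\F_2^3$ \cite[Lemme 6.13]{DS}. Among the seven nonzero vectors there is a Galois orbit of odd size. This size divides $\#\GL_3(\F_2)=168$, and it is not $3$ or $7$ by the first paragraph. Hence there is a fixed nonzero vector. The same argument applies to the three nonzero vectors of the quotient, so the reduction is unipotent. The image of $\theta$ is therefore a pro-$2$ group.
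\end{proof}

\subsection{Proof of Theorem \ref{thm:compare}}

Let $\cO$ be the ring of integers of $E$ and $\varpi$ a uniformizer. By Lemma \ref{lem:residual}, we may regard $t_j=\Tr\theta_j$ as a function on $G$, all of whose values are congruent to $1$ modulo $\varpi$. Extend $t_1$, $t_2$ and $\delta=t_1-t_2$ linearly to $\cO[G]$.

Suppose that $\delta\ne0$. Let $n$ be the largest integer with $\delta(G)\subset\varpi^n\cO$. Then
\[ d=(\varpi^{-n}\delta\bmod\varpi)\colon G\to\F_2 \]
is a nonzero locally constant class function. Put $\sigma=\Frob_5$.

\medskip
\emph{Step 1: two relations.}
Let $e=1-c\in\cO[G]$. The matrix $\theta_j(e)$ has rank one, and a matrix $M$ of rank one satisfies $MXM=\Tr(MX)M$ for every $X$. So $t_j(exey)=t_j(ex)\,t_j(ey)$ for $x,y\in G$, and
\[ \delta(exey)=\delta(ex)\,t_1(ey)+t_2(ex)\,\delta(ey). \]
Since $t_j(eg)=t_j(g)-t_j(cg)\in\varpi\cO$ for all $g\in G$, the right hand side lies in $\varpi^{n+1}\cO$. Expanding $exey$, we obtain
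\begin{equation}\label{eq:c}
d(cxcy)=d(cxy)+d(xcy)+d(xy).
\end{equation}

Next, let $P$ be the common characteristic polynomial of $\theta_1(\sigma)$ and $\theta_2(\sigma)$. The Cayley-Hamilton theorem gives $\delta(gP(\sigma))=0$ for $g\in G$. As $P\equiv(T+1)^3$ modulo $\varpi$, we obtain
\begin{equation}\label{eq:sigma}
d(g)+d(g\sigma)+d(g\sigma^2)+d(g\sigma^3)=0.
\end{equation}
Adding the relations for $g$ and for $g\sigma$ shows that $d(g\sigma^4)=d(g)$.

\medskip
\emph{Step 2: $d(g)$ depends only on $\kappa(g)$ modulo $16$.}
Let $w$ be a word in which $c$ occurs $a$ times and $\sigma$ occurs $b$ times. We show that $d(w)=d(c^a\sigma^b)$, by induction on $a$. If $a\le1$, then $w$ is conjugate to $c^a\sigma^b$. If $a\ge2$, a cyclic permutation of $w$ has the form $cxcy$. The terms $d(cxy)$ and $d(xcy)$ in \eqref{eq:c} are equal by induction, so they cancel. Hence
\[ d(w)=d(xy)=d(c^{a-2}\sigma^b)=d(c^a\sigma^b). \]
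Thus $d(w)$ depends only on $a$ modulo $2$ and $b$ modulo $4$, that is, only on $\kappa(w)=(-1)^a5^b$ modulo $16$. The words are dense in $G$ by \eqref{eq:gen}, which proves the assertion.

\medskip
\emph{Step 3: $d$ vanishes.}
Regard $d$ as a function on $(\Z/16\Z)^\times$. By hypothesis, $\delta$ vanishes on the powers of $\Frob_5$, on the powers of $\Frob_3$, and at $c$. So $d$ vanishes on
\[ \{1,5,9,13\}\cup\{1,3,9,11\}\cup\{15\}. \]
Only the class $7$ remains, and \eqref{eq:sigma} with $g=c$ reads $d(15)+d(11)+d(7)+d(3)=0$. Therefore $d=0$, a contradiction. \qed

\subsection{The polynomials $P_3$ and $P_5$}

In our example the hypothesis on $c$ is automatic.

\begin{cor}\label{cor:unique}
Up to semisimplification, there is at most one continuous representation $\theta\colon G_\Q\to\GL_3(\Qbar_2)$ which is unramified at all odd primes, has traces in $\Q_2(i)$, and has characteristic polynomials $P_3$ and $P_5$ at $\Frob_3$ and $\Frob_5$.
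\end{cor}

\begin{proof}
By Theorem \ref{thm:compare}, it suffices to show that $\theta(c)$ is a reflection. By Lemma \ref{lem:residual}, $\theta$ factors through $G$. The characters $\det\theta$ and $\kappa^3$ agree at $\Frob_3$ and $\Frob_5$, hence everywhere by \eqref{eq:gen}. So $\det\theta(c)=-1$, and we need only exclude $\theta(c)=-1$.

In that case $\theta(G)$ is abelian by \eqref{eq:gen}. Since $P_3(3i)=0$, some character $\psi$ occurring in $\theta$ satisfies $\psi(\Frob_3)=3i$ and $\psi(c)=-1$. Then $(\psi/\kappa)^4=1$, again by \eqref{eq:gen}. So $P_5$ has a root $5\zeta$ with $\zeta^4=1$. However,
\[ P_5(5\zeta)/25=5\zeta^3+(1+4i)\zeta^2+(-1+4i)\zeta-5 \]
takes the values $8i$, $-8$, $-10-10i$, $-2+2i$ at $\zeta=1,-1,i,-i$.
\end{proof}

\section{The $\ell$-adic representations of van Geemen-Top}\label{s:geom}

\subsection{The construction}\label{ss:construction}

We recall the following from \cite[Section 3]{vGT}. The equation
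\[ t^2=xy(x^2-1)(y^2-1)(x^2-y^2+2xy) \]
has a smooth projective model $S$ over $\Q$, on which $\phi(x,y,t)=(y,-x,t)$ is an automorphism of order $4$. The surface $S$ has good reduction at odd primes, and $b_1(S)=b_3(S)=0$. In the orthogonal decomposition
\[ H^2(S_{\Qbar},\Q_\ell)=\bigl(\NS(S_{\Qbar})\otimes\Q_\ell(-1)\bigr)\oplus T_\ell, \]
the transcendental part $T_\ell$ has dimension $6$ and Hodge numbers $(2,2,2)$, and $(\phi^*)^2=-1$ on it. The $i$-eigenspace $V_\ell$ of $\phi^*$ in $T_\ell\otimes_{\Q_\ell}\Q_\ell(i)$ has dimension $3$. By definition,
\[ \rho_\ell=V_\ell\otimes\chi_{-2}, \]
where $\chi_{-2}$ is the quadratic character of $\Q(\sqrt{-2})$.

By smooth proper base change, $\rho_\ell$ is unramified at every odd $p\ne\ell$. By the comparison theorems \cite[Theorem 0.2]{Tsuji}, \cite[Theorem A1]{Tsuji2}, it is potentially semistable, hence de Rham, at $\ell$, and it is crystalline at $\ell$ if $\ell$ is odd. Its Hodge-Tate weights are three of the six numbers $0,0,1,1,2,2$.

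\subsection{Independence of $\ell$}

We quote the following theorem.

\begin{thm}[{Ochiai \cite[Theorems B and D]{Ochiai}}]\label{thm:ochiai}
Let $X$ be proper and smooth over a finite extension $K$ of $\Q_p$, and let $w\in W_K$ lift the geometric Frobenius of $K$. Then
\[ \sum_k(-1)^k\Tr\bigl(w;\WD(H^k(X_{\overline K},\Q_\ell))\bigr) \]
is a rational number independent of $\ell$, the value $\ell=p$ included.
\end{thm}

The twisting argument in the next proof is that of \cite[Section 3.3]{IKM}, and it goes back to Deligne-Lusztig \cite[p.~119]{DL}.

\begin{lem}\label{lem:indep}
For every prime $p$ and every $w\in W_{\Q_p}$, the complex number
\[ t_\ell(w)=\iota_\ell\Tr(w;\WD_p(\rho_\ell)) \]
is independent of $\ell$, the value $\ell=p$ included.
\end{lem}

\begin{proof}
Suppose first that $w$ lifts $\Frob_p^n$ with $n\ge1$. Then $w$ lifts the geometric Frobenius of the unramified extension $K/\Q_p$ of degree $n$. Twist $S_K$ by $\phi$ along the unramified quartic extension of $K$. This gives a smooth projective surface $S'$ over $K$ whose cohomology is that of $S$, with $w$ acting as $w\phi^*$. On each eigenspace of $\phi^*$, the change is a twist by an unramified character of finite order, so the same description holds after applying $\WD$.

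Apply Theorem \ref{thm:ochiai} to $S_K$ and $S'$. The alternating traces of $w$ and $w\phi^*$ on $\WD_p(H^*(S_{\Qbar},\Q_\ell))$ are thus rational and independent of $\ell$. The contributions of $H^0$, $H^4$ and the N\'eron-Severi part have the same property, since these are Tate twists of representations of a finite group on fixed $\Q$-vector spaces. So the traces on $\WD_p(T_\ell)$ have it too. As $(1-i\phi^*)/2$ is the projector onto $V_\ell$, the number
\[ t_\ell(w)=\tfrac12\chi_{-2}(w)\bigl(\Tr(w;\WD_p(T_\ell))-i\Tr(w\phi^*;\WD_p(T_\ell))\bigr) \]
is independent of $\ell$.

For general $w$, fix a lift $\Phi$ of $\Frob_p$ and two primes $\ell,\ell'$. The sequence $m\mapsto t_\ell(w\Phi^m)-t_{\ell'}(w\Phi^m)$ vanishes for large $m$. By Cayley-Hamilton, it satisfies a linear recurrence with nonzero constant term. Hence it vanishes at $m=0$.
\end{proof}

\section{The $\ell$-adic representations attached to $\pi$}\label{s:aut}

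\subsection{The results of Harris-Lan-Taylor-Thorne, Scholze and Varma}

These results hold for all regular algebraic cuspidal representations of $\GL_n$ over a totally real or CM field. For $\pi'$ they take the following form.

\begin{thm}[{\cite{HLTT}, \cite{Scholze}, \cite{Varma}}]\label{thm:aut}
For each $\ell$ there is a continuous semisimple representation $r_\ell\colon G_\Q\to\GL_3(\Qbar_\ell)$, unramified at all odd $p\ne\ell$, such that
\[ \iota_\ell\Tr r_\ell(w)=\Tr(w;\rec_{\Q_p}(\pi_p)) \]
for every $p\ne\ell$ and every $w\in W_{\Q_p}$.
\end{thm}

In particular, $r_\ell(\Frob_p)$ has characteristic polynomial $P_p$ for odd $p\ne\ell$.

\subsection{Weil-Deligne representations of conductor $2^7$}

Let $I\subset W_{\Q_2}$ be the inertia group. The conductor exponent of a Weil-Deligne representation $(r,N)$ is
\[ a(r,N)=a(r)+\dim r^I-\dim(\ker N)^I, \]
where $a(r)$ is the Artin exponent.

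\begin{lem}\label{lem:seven}
Let $(r,N)$ be a three-dimensional Frobenius semisimple Weil-Deligne representation of $W_{\Q_2}$. Suppose that $\det r$ is unramified and $a(r,N)=7$. Then $r$ is ramified, and every Weil-Deligne representation $(r',N')$ with $\Tr r'=\Tr r$ has $N'=0$.
\end{lem}

\begin{proof}
If $N'\ne0$, then $r$ has two irreducible constituents of the form $s$ and $s\otimes\lvert\cdot\rvert$. Their determinants differ, so they are not isomorphic, and $\dim r=3$ forces them to be characters. So if either assertion fails, we have
\[ r|_I\cong\chi\oplus\chi\oplus\chi^{-2} \]
for a character $\chi$ of $\Z_2^\times$, viewed on $I$ by class field theory.

If $a(\chi)\ge4$, then $a(r,N)\ge8$. If $\chi=1$, then $a(r,N)=\operatorname{rank}N\le2$. Otherwise $\chi$ is a nontrivial character of $(\Z/8\Z)^\times$, so $\chi^2=1$. Then $r^I$ is a line, which the nilpotent operator $N$ preserves and therefore kills. Hence $a(r,N)=2a(\chi)$ is even. In no case is $a(r,N)$ equal to $7$.
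\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

\subsection{Equality of traces}

Both $\rho_2$ and $r_2$ are unramified at all odd primes. Their traces lie in $\Q_2(i)$: for $\rho_2$ this holds by construction, and for $r_2$ it follows from (A) and the Chebotarev density theorem. Both have characteristic polynomials $P_3$ and $P_5$ at $\Frob_3$ and $\Frob_5$, by (B) and Theorem \ref{thm:aut}. Corollary \ref{cor:unique} gives $\Tr\rho_2=\Tr r_2$.

We claim that for all $p$ and $\ell$,
\begin{equation}\label{eq:traces}
\iota_\ell\Tr(w;\WD_p(\rho_\ell))=\Tr(w;\rec_{\Q_p}(\pi_p))\qquad(w\in W_{\Q_p}).
\end{equation}
By Lemma \ref{lem:indep}, for each $p$ it suffices to treat one value of $\ell$. For odd $p$ take $\ell=2$; then \eqref{eq:traces} follows from $\Tr\rho_2=\Tr r_2$ and Theorem \ref{thm:aut}. Consequently $\rho_3$ and $r_3$ have equal traces at $\Frob_p$ for all $p\ge5$, and so $\Tr\rho_3=\Tr r_3$ by Chebotarev. For $p=2$ we may now take $\ell=3$ and apply Theorem \ref{thm:aut} again.

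Whenever both monodromy operators vanish, \eqref{eq:traces} implies the isomorphism in Theorem \ref{thm:main}, because a semisimple representation is determined by its trace.

\subsection{The case $p\ne2$}

Here $\pi_p$ is unramified. By Section \ref{ss:construction}, $\rho_\ell$ is unramified at $p$ if $\ell\ne p$, and crystalline at $p$ if $\ell=p$. So both monodromy operators vanish.

\subsection{The case $p=2$}

The central character of $\pi_2$ is unramified, and its conductor is $2^7$ by Proposition \ref{prop:pi}. The local Langlands correspondence takes central characters to determinants and preserves conductors. Hence Lemma \ref{lem:seven} applies to $\rec_{\Q_2}(\pi_2)$.

By this lemma and \eqref{eq:traces}, the monodromy operators of $\rec_{\Q_2}(\pi_2)$ and of $\WD_2(\rho_\ell)$ vanish for every $\ell$, including $\ell=2$. The lemma also shows that inertia acts nontrivially on $\WD_2(\rho_\ell)$. So $\rho_\ell$ is ramified at $2$ for odd $\ell$, and $\rho_2$ is not crystalline at $2$.

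\subsection{The Hodge-Tate weights}

By \eqref{eq:traces}, we have $\det\rho_\ell(\Frob_p)=p^3$ for odd $p\ne\ell$. So $\det\rho_\ell$ is the inverse cube of the cyclotomic character, and the Hodge-Tate weights of $\rho_\ell$ add up to $3$. They are three of the numbers $0,0,1,1,2,2$, so they are $0,1,2$. This proves Theorem \ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{Chenevier} G.~Chenevier, \emph{The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings}, London Math. Soc. Lecture Note Ser. 414 (2014), 221--285.

\bibitem{DL} P.~Deligne, G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976), 103--161.

\bibitem{DS} P.~Deligne, J.-P.~Serre, \emph{Formes modulaires de poids $1$}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974), 507--530.

\bibitem{Franke} J.~Franke, \emph{Harmonic analysis in weighted $L_2$-spaces}, Ann. Sci. \'Ecole Norm. Sup. 31 (1998), 181--279.

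\bibitem{FS} N.~Freitas, I.~S\'anchez-Rodr\'iguez, \emph{Comparing Galois representations in the residually reducible case}, arXiv:2510.12956.

\bibitem{vGT} B.~van Geemen, J.~Top, \emph{A non-selfdual automorphic representation of $\GL_3$ and a Galois representation}, Invent. Math. 117 (1994), 391--401.

\bibitem{vGT2} B.~van Geemen, J.~Top, \emph{Modular forms for $\GL(3)$ and Galois representations}, Lecture Notes in Comput. Sci. 1838 (2000), 333--346. Section numbers refer to arXiv:math/9602221.

\bibitem{Grenie} L.~Greni\'e, \emph{Comparison of semi-simplifications of Galois representations}, J. Algebra 316 (2007), 608--618.

\bibitem{HLTT} M.~Harris, K.-W.~Lan, R.~Taylor, J.~Thorne, \emph{On the rigid cohomology of certain Shimura varieties}, Res. Math. Sci. 3 (2016), no.~37.

\bibitem{HT} M.~Harris, R.~Taylor, \emph{The geometry and cohomology of some simple Shimura varieties}, Ann. of Math. Stud. 151, 2001.

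\bibitem{IKM} T.~Ito, T.~Koshikawa, Y.~Mieda, \emph{Galois representations associated with a non-selfdual automorphic representation of $\GL(3)$}, arXiv preprint, November 2018.

\bibitem{JPSS} H.~Jacquet, I.~Piatetski-Shapiro, J.~Shalika, \emph{Conducteur des repr\'esentations du groupe lin\'eaire}, Math. Ann. 256 (1981), 199--214.

\bibitem{Livne} R.~Livn\'e, \emph{Cubic exponential sums and Galois representations}, Contemp. Math. 67 (1987), 247--261.

\bibitem{NS} J.-L.~Nicolas, J.-P.~Serre, \emph{Formes modulaires modulo $2$: structure de l'alg\`ebre de Hecke}, C. R. Math. Acad. Sci. Paris 350 (2012), 449--454.

\bibitem{Ochiai} T.~Ochiai, \emph{$l$-independence of the trace of monodromy}, Math. Ann. 315 (1999), 321--340.

\bibitem{Odlyzko} A.~M.~Odlyzko, \emph{Bounds for discriminants and related estimates for class numbers, regulators and zeros of zeta functions: a survey of recent results}, S\'em. Th\'eor. Nombres Bordeaux 2 (1990), 119--141.

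\bibitem{Reeder} M.~Reeder, \emph{Old forms on $\GL_n$}, Amer. J. Math. 113 (1991), 911--930.

\bibitem{Scholze} P.~Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. 182 (2015), 945--1066.

\bibitem{TY} R.~Taylor, T.~Yoshida, \emph{Compatibility of local and global Langlands correspondences}, J. Amer. Math. Soc. 20 (2007), 467--493.

\bibitem{Tsuji} T.~Tsuji, \emph{$p$-adic \'etale cohomology and crystalline cohomology in the semi-stable reduction case}, Invent. Math. 137 (1999), 233--411.

\bibitem{Tsuji2} T.~Tsuji, \emph{Semi-stable conjecture of Fontaine-Jannsen: a survey}, Ast\'erisque 279 (2002), 323--370.

\bibitem{Varma} I.~Varma, \emph{Local-global compatibility for regular algebraic cuspidal automorphic representations when $\ell\ne p$}, Forum Math. Sigma 12 (2024), e21.

\bibitem{Wiles} A.~Wiles, \emph{On ordinary $\lambda$-adic representations associated to modular forms}, Invent. Math. 94 (1988), 529--573.

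\bibitem{Yam} H.~Yamamoto, \emph{Computing the local $2$-component of a non-selfdual automorphic representation of $\GL_3$}, arXiv:2603.25367.

\end{thebibliography}

\end{document}
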